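\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\clip}{\operatorname{clip}}

\title{A fully polynomial deterministic algorithm for subgraph counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the number of labeled copies of a $k$-vertex graph $H$ in an $n$-vertex graph can be estimated deterministically, to within $\epsilon n^k$, in time $O(k^3\epsilon^{-2}n^2+(k/\epsilon)^{O(1)})$. The graph $H$ is part of the input, and the factor in front of $n^2$ can be lowered to $(k/\epsilon)^\gamma$ for any fixed $\gamma>0$. In the best earlier quadratic-time algorithm, the exponent of $1/\epsilon$ was exponential in the size of $H$.

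The method also gives a deterministic sampling lemma for graphs. For $r$-uniform hypergraphs with $r$ fixed, it gives counting and weak regularity algorithms whose running time is linear in $n^r$ and polynomial in the other parameters.
\end{abstract}

\maketitle

\section{Introduction}

Much can be learned about a large dense graph from a few random vertices. The basic example is the density of a $k$-vertex graph $H$, which can be estimated to within $\epsilon$ by inspecting $O(\epsilon^{-2})$ random $k$-tuples. A deterministic algorithm has to read a constant fraction of the adjacency matrix, and one would like to know whether it has to do much more. For thirty years the main approach to this question has been the regularity method: approximate the graph by a simple one, and count in the approximation.

We first fix some terms. Let $H$ be a graph on $[k]$ and let $G$ be a graph on a set $V$ of $n$ vertices. A \emph{labeled copy} of $H$ in $G$ is an injection $[k]\to V$ that takes edges to edges. It is \emph{induced} if it also takes non-edges to non-edges. The same definitions apply to $r$-uniform hypergraphs. Graphs and hypergraphs are given by their adjacency arrays, $0<\epsilon<1$, and running times refer to a RAM whose word length is logarithmic in the input size and $1/\epsilon$. Estimates of counts are output as multiples of $n^k$.

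Duke, Lefmann, and R\"odl \cite{DLR} estimated the number of copies of $H$ to within $\epsilon n^k$ in time $2^{(k/\epsilon)^{O(1)}}n^{\omega+o(1)}$, where $\omega$ is the exponent of matrix multiplication. Deterministic algorithms for the weak regularity lemma of Frieze and Kannan \cite{FK} were found by Dellamonica, Kalyanasundaram, Martin, R\"odl, and Shapira \cite{DKMRS12,DKMRS15}. Fox, Lov\'asz, and Zhao \cite{FLZ19} then gave one that runs in time $\epsilon^{-O(1)}n^2$, and deduced a counting algorithm with running time $\epsilon^{-O_H(1)}n^2$. Their exponent of $1/\epsilon$ is exponential in the size of $H$: the algorithm removes the edges of $H$ one at a time, and at each edge it branches and raises the required accuracy to a power.

Ivan and Vladu \cite{IV} recently improved the regularity algorithm to time $\widetilde O(\epsilon^{-6}n^2+\epsilon^{-O(1)})$, with nearly the optimal number of terms. This does not remove the branching. For complete bipartite $H$ there is also an approach through oblivious samplers \cite{AFKLM}. Finally, one can encode the problem as a CNF formula and apply the algorithm of Gopalan, Meka, and Reingold \cite{GMR}, which allows $k$ to grow but takes superpolynomial time.

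Our main result makes the running time polynomial in all three parameters. To our knowledge, no deterministic algorithm with running time $(kn/\epsilon)^{O(1)}$ was known before.\footnote{The theorem also implies the bound $O_H(\epsilon^{-O(1)}n^{\omega+o(1)}+\epsilon^{-O(e(H))}n)$, which was stated in \cite[Theorem 1.4]{FLZ17} and later withdrawn; see \cite{FLZ19}.}

\begin{theorem}\label{thm:main}
Given a $k$-vertex graph $H$, an $n$-vertex graph $G$, and $\epsilon$, the number of labeled copies of $H$ in $G$ can be estimated deterministically to within $\epsilon n^k$ in time
\[
O\bigl(k^3\epsilon^{-2}n^2+k^{15}\epsilon^{-8}\bigr).
\]
For every fixed $\gamma>0$, it can also be estimated in time $O_\gamma\bigl((k/\epsilon)^\gamma n^2+(k/\epsilon)^{C_\gamma}\bigr)$, where $C_\gamma$ depends only on $\gamma$. The same bounds hold for induced labeled copies.
\end{theorem}

\begin{remark}
The factor $n^2$ is necessary for every fixed $H$ with an edge and every fixed $\epsilon<1/2$. An algorithm that reads $o(n^2)$ entries and sees only zeros cannot distinguish the empty graph from the graph formed by all unread pairs. These have $0$ and $(1-o(1))n^k$ labeled copies of $H$, respectively.
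\end{remark}

\begin{remark}
In time $O(n^{2.1})$, the algorithm of \cite{FLZ19} counts cliques of order $k=1000$ to within $n^{k-10^{-1000000}}$. In the same time, Theorem~\ref{thm:main} counts cliques of any order $k\le n^{1/50}$ to within $n^{k-1/50}$.
\end{remark}

The proof uses no regularity lemma, and it has two independent parts. The first, in Section~\ref{sec:count}, builds a short list of $k$-tuples one coordinate at a time. It works equally well for hypergraphs. There, the algorithmic hypergraph regularity method \cite{HNR,NRS} applies for fixed $H$ and $\epsilon$, but with constants of at least tower type.

\begin{theorem}\label{thm:hyper}
Fix $r\ge2$. Given $r$-uniform hypergraphs $H$ and $G$ on $k$ and $n$ vertices, and $\epsilon$, the number of labeled copies of $H$ in $G$ can be estimated deterministically to within $\epsilon n^k$ in time $O_r\bigl((k^2/\epsilon)^{2^{r+1}}n^r\bigr)$. For $r=2$ the time is $O(k^7\epsilon^{-4}n^2)$. The same bounds hold for induced labeled copies.
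\end{theorem}

The second part, in Section~\ref{sec:sample}, shrinks $G$ to a graph whose size does not depend on $n$. A \emph{pattern} $P$ on $[k]$ assigns a value $P(ij)\in\{0,1\}$ to some of the pairs $ij$ of distinct elements of $[k]$. Let $A$ be the adjacency matrix of $G$. The density $t(P,G)$ is the probability that $A(x_i,x_j)=P(ij)$ for all assigned pairs, where $x_1,\dots,x_k$ are independent uniform vertices. Homomorphism densities and induced densities are special cases. The usual concentration argument (see \cite{BCLSV}) and a union bound show that a random sample of $O(k^4\epsilon^{-2})$ vertices preserves all these densities to within $\epsilon$. We find such a sample deterministically.

\begin{theorem}\label{thm:sample}
Given an $n$-vertex graph $G$, an integer $k\ge2$, and $\epsilon$, one can find deterministically, in time $O(k^3\epsilon^{-2}n^2)$, a nonempty set $S$ of $O(k^4\epsilon^{-2})$ vertices such that
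\[
|t(P,G[S])-t(P,G)|\le\epsilon\qquad\text{for every pattern $P$ on $[k]$.}
\]
For every fixed $\gamma>0$, this can also be done in time $O_\gamma\bigl((k/\epsilon)^\gamma n^2+(k/\epsilon)^{C_\gamma}\bigr)$.
\end{theorem}

\begin{remark}
Consider any tester that draws $k$ independent uniform vertices, adaptively reads at most $q$ adjacencies among them, and acts only on the answers and its own coins. Once the coins are fixed, each sequence of answers is a pattern. So the acceptance probabilities on $G$ and on $G[S]$ differ by at most $2^q\epsilon$. One set $S$ serves all such testers at once.
\end{remark}

In Section~\ref{sec:reg} we reverse the usual order and deduce regularity from counting. For $x\in[n]^r$, let $x_{-i}$ denote $x$ with its $i$-th coordinate deleted. A \emph{cylinder intersection} is a set
\[
C=\{x\in[n]^r: x_{-i}\in S_i\text{ for all }i\},\qquad S_1,\dots,S_r\subseteq[n]^{r-1}.
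\]
For $B\colon[n]^r\to\RR$, put $\|B\|_\square=\max_C|\E_x B(x)\one_C(x)|$, where $C$ ranges over cylinder intersections. This is the cut norm when $r=2$, and for larger $r$ it is the version of the cut norm that controls all subhypergraph counts. The next theorem extends the main theorem of \cite{FLZ19} to every uniformity.

\begin{theorem}\label{thm:reg}
Fix $r\ge2$. Given $A\colon[n]^r\to[-1,1]$ and $\epsilon$, one can find deterministically, in time $\epsilon^{-O_r(1)}n^r$, cylinder intersections $C_1,\dots,C_t$ and numbers $\theta_1,\dots,\theta_t\in[-1,1]$, with $t=O_r(\epsilon^{-O_r(1)})$, such that
\[
\|A-\theta_1\one_{C_1}-\dots-\theta_t\one_{C_t}\|_\square\le\epsilon.
\]
\end{theorem}

\section{Algorithmic halving}\label{sec:halve}

Both parts of the proof replace a set of vectors by a smaller set with nearly the same mean. Our vectors have too many coordinates to be written down, so we access them only through approximate inner products. All inner product spaces are real.

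The two lemmas of this section adapt known techniques. The first is greedy vector balancing \cite[Section 2.4]{AS}. The second is repeated halving in the style of Chazelle and Matou\v{s}ek \cite{CM}; versions based on inner products appear in work of Karnin and Liberty \cite{KL} and of Dwivedi and Mackey \cite{DM}. We give proofs because we must allow errors in the inner products and avoid logarithmic factors.

\begin{lemma}\label{lem:signs}
Let $p\le b$, and let $u_1,w_1,\dots,u_p,w_p$ be vectors of norm at most $1$. Given all their inner products to within $1/b$, one can find in time $O(b^2)$ signs $\sigma_1,\dots,\sigma_p\in\{-1,1\}$ such that
\[
\Bigl\|\sum_{t=1}^p\sigma_t(u_t-w_t)\Bigr\|\le\sqrt{8b}.
\]
\end{lemma}

\begin{proof}
Let $D_t$ be the sum of the first $t$ terms. Once $\sigma_1,\dots,\sigma_{t-1}$ are chosen, we can estimate $\langle D_{t-1},u_t-w_t\rangle$ to within $4(t-1)/b$ in time $O(t)$. Choose $\sigma_t$ so that its product with this estimate is at most zero. Then
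\[
\|D_t\|^2\le\|D_{t-1}\|^2+4+8(t-1)/b.
\]
Summing over $t$ gives $\|D_p\|^2\le4p+4p(p-1)/b\le8b$.
\end{proof}

The following estimate will be used twice. Suppose that $M_1,\dots,M_J\ge s$ and that $M_j\ge2M_{j+1}$ for $j<J$. Then
\begin{equation}\label{eq:schedule}
\sum_{j=1}^J\min(M_j,sj^4)^{-1/2}\le\sum_{j=1}^J M_j^{-1/2}+\frac1{\sqrt s}\sum_{j=1}^J\frac1{j^2}\le\frac{2+\sqrt2+\pi^2/6}{\sqrt s}\le\frac{5.1}{\sqrt s}.
\end{equation}

\begin{lemma}\label{lem:thin}
Let $(z_x)_{x\in Y}$ be $N\ge1$ vectors of norm at most $1$. Suppose that, for each $0<\eta\le1$, any one of their inner products can be estimated to within $\eta$ in time $T\eta^{-c}$, where $T\ge1$ and $c\ge0$. Given a positive integer $s$, one can find in time $O_c(Ns^{1+c}T)$ a nonempty set $X\subseteq Y$ with $|X|\le2s$ and
\[
\bigl\|\E_{x\in X}z_x-\E_{x\in Y}z_x\bigr\|\le17/\sqrt s.
\]
Only accuracies $\eta\ge1/N$ are requested.
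\end{lemma}

\begin{proof}
Start with $X=Y$. For $j=1,2,\dots$, as long as $|X|>2s$, perform the following round.
\begin{enumerate}[1.]
\item If $|X|$ is odd, delete one element. Write $|X|=2M_j$ and set $b_j=\min(M_j,sj^4)$.
\item Split $X$ into $M_j$ pairs, and split the pairs into $\lceil M_j/b_j\rceil\le2M_j/b_j$ groups of at most $b_j$ pairs.
\item In each group, estimate the inner products to within $1/b_j$ and apply Lemma~\ref{lem:signs}. From each pair keep the first element if its sign is $1$, and the second otherwise.
\end{enumerate}

Round $j$ requests $O(M_jb_j)$ inner products, each costing $Tb_j^c$. Since $M_j\le2^{-j}N$, the total time is
\[
O\Bigl(NT\sum_{j\ge1}2^{-j}(sj^4)^{1+c}\Bigr)=O_c(Ns^{1+c}T).
\]

It remains to follow the mean. Step 1 moves it by at most $2/(2M_j+1)\le1/M_j$. Step 3 adds to it $1/(2M_j)$ times the sum of the signed sums from all the groups. This vector has norm at most
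\[
\frac1{2M_j}\cdot\frac{2M_j}{b_j}\cdot\sqrt{8b_j}=\sqrt{8/b_j}.
\]
In every round $M_j\ge s$, and $M_j\ge2M_{j+1}$. By \eqref{eq:schedule}, the mean moves by at most $2/s+5.1\sqrt{8/s}\le17/\sqrt s$ in total.
\end{proof}

\section{Approximation algorithm for subhypergraph counts}\label{sec:count}

We deduce Theorem~\ref{thm:hyper} from a more general statement, which is better suited to induction.

\begin{definition}
An \emph{$r$-local product} is a function $F\colon[n]^k\to[-1,1]$ presented as a product of $m$ factors. Each factor has a specified set of at most $r$ variables, called its \emph{scope}, and is a $[-1,1]$-valued function of these variables, given by a table of one-word binary fractions. By adding constant factors we assume that $m\ge k\ge1$. For $0\le i\le k$ and $x\in[n]^i$, we write
\[
F_i(x)=\E_{y\in[n]^{k-i}}F(x,y).
\]
\end{definition}

Thus $F_0=\E F$ and $F_k=F$.

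\begin{theorem}\label{thm:product}
Fix $r\ge1$, and let $a_r=2^{r+2}-3r-5$ and $c_r=2^{r+1}-4$. Given an $r$-local product $F$ and $\epsilon$, one can estimate $\E F$ deterministically to within $\epsilon$ in time
\[
O_r\bigl(mk^{a_r}\epsilon^{-c_r}n^r\bigr).
\]
If $r\ge2$, the algorithm also outputs nonempty sets $X_i\subseteq[n]^i$, for $0\le i\le k$, each of size $O(k^2\epsilon^{-2})$, such that
\begin{equation}\label{eq:prefix}
\bigl|\E_{x\in X_i}F_i(x)-\E F\bigr|\le\epsilon/2.
\end{equation}
\end{theorem}

The idea is to obtain $X_i$ by extending the tuples of $X_{i-1}$ in all $n$ ways and then discarding most of the results. The apparent obstacle is that we should preserve the average of $F_i$, which we cannot compute. However, $F_i(x)$ is the inner product of two functions of the unassigned variables. One collects the factors that involve an assigned variable. The other collects the remaining factors and does not depend on $x$. It is therefore enough to preserve the mean of the first function, and for this we never need to look at the second. In the inner products that we do need, every factor has lost a variable, so they are instances of the same problem with $r-1$ in place of $r$.

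Lowering the arity by the Cauchy--Schwarz inequality goes back to Babai, Nisan, and Szegedy \cite{BNS}, and a similar induction underlies Viola's generator for polynomials \cite{Vio}. Alternately extending and compressing a sample is familiar from particle filtering; see in particular \cite{LLB}.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
We use induction on $r$. If $r=1$, then $\E F$ is the product of the constant factors and of $k$ one-variable averages. It can be computed to within $\epsilon$ by $O(mn)$ operations on fixed-point numbers with $O(\log(mn/\epsilon))$ bits. This agrees with $a_1=c_1=0$.

Now let $r\ge2$. For $1\le i\le k$, $x\in[n]^i$, and $y\in[n]^{k-i}$, write
\[
F(x,y)=g_x(y)h_i(y),
\]
where $g_x$ is the product of the factors whose scope meets the first $i$ variables, and $h_i$ is the product of the others. We regard $g_x$ and $h_i$ as vectors in $L^2([n]^{k-i})$ with the uniform probability measure. When $i=k$, this space is $\RR$. Both vectors have norm at most $1$, and
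\begin{equation}\label{eq:inner}
F_i(x)=\langle g_x,h_i\rangle.
\end{equation}

For $x,x'\in[n]^i$, the function $g_xg_{x'}$ is an $(r-1)$-local product with at most $2m$ factors and at most $k$ variables. Indeed, each of its factors arises from a factor of $F$ by fixing at least one variable. Its tables can be copied from those of $F$ in time $O_r(mn^{r-1})$. After adding unused variables, the induction hypothesis lets us estimate $\langle g_x,g_{x'}\rangle=\E\, g_xg_{x'}$ to within $\eta$ in time
\begin{equation}\label{eq:oracle}
T\eta^{-c_{r-1}},\qquad\text{where }T=O_r\bigl(mk^{a_{r-1}}n^{r-1}\bigr).
\end{equation}

Put $s=\lceil(34k/\epsilon)^2\rceil$. The algorithm has three steps.
\begin{enumerate}[1.]
\item Let $X_0$ consist of the empty tuple.
\item For $i=1,\dots,k$, let $Y_i=X_{i-1}\times[n]$. Apply Lemma~\ref{lem:thin} with parameter $s$ to the vectors $(g_x)_{x\in Y_i}$, estimating inner products as in \eqref{eq:oracle}. Let $X_i$ be the resulting subset of $Y_i$.
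\item Compute the average of $F$ over $X_k$ to within $\epsilon/2$, and output it.
\end{enumerate}

We bound the running time first. Each $Y_i$ has at most $2sn$ elements, so step 2 takes time
\[
O_r\bigl(k\cdot sn\cdot s^{1+c_{r-1}}T\bigr)=O_r\bigl(mk^{a_{r-1}+1}(k/\epsilon)^{2c_{r-1}+4}n^r\bigr).
\]
This dominates the other steps. It is the claimed bound, because $c_r=2c_{r-1}+4$ and $a_r=a_{r-1}+1+c_r$.

The numbers involved stay short. Recursive calls copy table entries without changing them. The recursion has depth less than $r$, and a call with accuracy $\epsilon$ only makes calls with accuracy at least $1/(2sn)$. Hence fixed-point numbers with $O_r(\log(mn/\epsilon))$ bits suffice throughout.

We turn to correctness. By the definition of $F_i$, we have $\E_{x\in Y_i}F_i(x)=\E_{x\in X_{i-1}}F_{i-1}(x)$. Therefore, by \eqref{eq:inner} and Lemma~\ref{lem:thin},
\[
\bigl|\E_{x\in X_i}F_i(x)-\E_{x\in X_{i-1}}F_{i-1}(x)\bigr|
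=\bigl|\bigl\langle\E_{x\in X_i}g_x-\E_{x\in Y_i}g_x,\;h_i\bigr\rangle\bigr|
\le\frac{17}{\sqrt s}\le\frac{\epsilon}{2k}.
\]
Adding these inequalities gives \eqref{eq:prefix}. The case $i=k$ shows that the output is within $\epsilon$ of $\E F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Identify the vertex set of $G$ with $[n]$. For each edge $e$ of $H$, take the indicator that $\{x_i:i\in e\}$ is an edge of $G$. For each $i<j$, take the indicator that $x_i\ne x_j$. In the induced case, take also the indicator that $\{x_i:i\in e\}$ is not an edge of $G$, for each $r$-set $e$ that is not an edge of $H$. The product $F$ of these $O(k^r)$ factors is $r$-local, and the count we want is $n^k\,\E F$. Apply Theorem~\ref{thm:product}, noting that $r+a_r\le2^{r+2}$ and $c_r\le2^{r+1}$, and that $a_2=5$ and $c_2=4$.
\end{proof}

\begin{remark}
Our exponents grow exponentially with $r$. If the time in Theorem~\ref{thm:product} could be made polynomial in $mn^r/\epsilon$ with an absolute exponent, then taking $n=2$ and discarding long clauses would give a deterministic fully polynomial additive approximation for the fraction of satisfying assignments of any CNF formula. We do not know how to achieve this.
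\end{remark}

\section{Algorithmic sampling}\label{sec:sample}

In this section we prove Theorems~\ref{thm:sample} and~\ref{thm:main}. We would like to halve the vertex set repeatedly, as in Lemma~\ref{lem:thin}. There is a circularity, however. The vector that describes a vertex depends on the distribution of the other $k-1$ vertices of the pattern, and this is the distribution we are changing. We deal with this by altering at most a $1/k$ fraction of the vertices at a time. The new distribution of $k$-tuples then has bounded $L^2$ density with respect to the old one.

Let $\nu$ be a probability distribution on $V$. Define $t(P,\nu)$ in the same way as $t(P,G)$, but with $x_1,\dots,x_k$ drawn independently from $\nu$. For $v,w\in V$, let
\[
a(v,w)=\Pr_{y\sim\nu}[A(v,y)=A(w,y)].
\]
For $0\le d<k$, give $V^d\times\{0,1\}^d$ the product of $\nu^d$ and counting measure. On this space define
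\[
\phi^d_v(y,\tau)=\prod_{l=1}^d\one[A(v,y_l)=\tau_l].
\]
Then $\langle\phi_v^d,\phi_w^d\rangle=a(v,w)^d$. In the direct sum of these $k$ spaces, put $z_v=k^{-1/2}(\phi_v^0,\dots,\phi_v^{k-1})$. These are unit vectors, they depend on $\nu$, and
\begin{equation}\label{eq:kernel}
\langle z_v,z_w\rangle=\frac1k\sum_{d=0}^{k-1}a(v,w)^d.
\end{equation}

\begin{lemma}\label{lem:change}
Let $\nu'=\nu+\mu$ be a probability distribution supported within the support of $\nu$, and suppose that $\sum_{v:\nu(v)>0}\mu(v)^2/\nu(v)\le1/k$. Then every pattern $P$ on $[k]$ satisfies
\[
|t(P,\nu')-t(P,\nu)|\le2k^{3/2}\Bigl\|\sum_v\mu(v)z_v\Bigr\|.
\]
\end{lemma}

\begin{proof}
Change the distributions of $x_1,\dots,x_k$ from $\nu$ to $\nu'$ one at a time, and let $\Delta_i$ be the effect of the $i$-th change. Write $y=(x_l)_{l\ne i}$. Let $J$ be the set of $l$ for which $P(il)$ is assigned, and put $d=|J|$ and $\tau=(P(il))_{l\in J}$. Then
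\[
\Delta_i=\E_{y\sim\nu^{k-1}}\Bigl[\rho(y)\,h(y)\sum_v\mu(v)\phi_v^d(y_J,\tau)\Bigr].
\]
Here $\rho(y)=\prod_{l<i}\nu'(x_l)/\nu(x_l)$, and $h(y)\in\{0,1\}$ indicates that the conditions of $P$ not involving $i$ hold.

Since $\sum_v\mu(v)=0$, we have
\[
\E\rho^2=\Bigl(1+\sum_{v:\nu(v)>0}\frac{\mu(v)^2}{\nu(v)}\Bigr)^{i-1}\le(1+1/k)^k<4.
\]
The $L^2(\nu^d)$ norm of $\sum_v\mu(v)\phi_v^d(\cdot,\tau)$ is at most $\|\sum_v\mu(v)\phi_v^d\|$, which is at most $\sqrt k\,\|\sum_v\mu(v)z_v\|$. The Cauchy--Schwarz inequality now gives $|\Delta_i|\le2\sqrt k\,\|\sum_v\mu(v)z_v\|$. Sum over $i$.
\end{proof}

The second running time in Theorem~\ref{thm:sample} relies on a theorem of Lotti and Romani \cite{LR}. They showed that the exponent $\omega(1,K,1)=\omega(1,1,K)$ of rectangular matrix multiplication satisfies $\omega(1,K,1)-K\to1$ as $K\to\infty$. We use this in the following form.

\begin{theorem}[Lotti--Romani]\label{thm:LR}
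For every $\beta>0$ there is a positive integer $K$ such that a $b\times b^K$ matrix and a $b^K\times b$ matrix over $\mathbb Q$ can be multiplied with $O_\beta(b^{K+1+\beta})$ arithmetic operations.
\end{theorem}

As usual, the algorithm applies one fixed bilinear identity recursively. For matrices with bounded integer entries, it therefore uses only integers with $O_\beta(\log b)$ bits, once denominators are cleared.

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Let $s=\lceil900k^3\epsilon^{-2}\rceil$, and start with $S=V$. For $j=1,2,\dots$, as long as $|S|>2ks$, perform the following round.
\begin{enumerate}[1.]
\item If $|S|$ is odd, delete one vertex. Write $N_j=|S|$, and set $M_j=\lfloor N_j/(2k)\rfloor$ and $b_j=\min(M_j,sj^4)$.
\item Split $S$ into pairs, and split the pairs into at most $N_j/b_j$ groups of at most $b_j$ pairs. Let $\nu$ be the uniform distribution on $S$.
\item Treat the groups one after another, as follows.
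\begin{enumerate}[a.]
\item Using the current $\nu$, compute \eqref{eq:kernel} to within $1/b_j$ for all $v,w$ in the group.
\item Apply Lemma~\ref{lem:signs} to the corresponding pairs of vectors $z_v$.
\item In each pair, move the mass of the second vertex to the first if the sign is $1$, and the mass of the first to the second otherwise.
\end{enumerate}
\item Now $\nu$ is uniform on half of $S$. Replace $S$ by this half.
\end{enumerate}
The final set has at most $2ks=O(k^4\epsilon^{-2})$ vertices.

Consider the time spent on one group in round $j$, and write $N=N_j$ and $b=b_j$. Let $B$ be the submatrix of the $\pm1$ matrix $(2A(v,y)-1)_{v,y}$ with rows in the group and columns in $S$. Let $W$ be the diagonal matrix with entries $N\nu(y)\in\{0,1,2\}$. Then
\[
a(v,w)=\frac12+\frac{(BWB^\top)_{v,w}}{2N}.
\]
Given $BWB^\top$, the rest of step 3 takes $O(b^2k)=O(bN)$ fixed-point operations. Ordinary matrix multiplication costs $O(b^2N)$ per group, and hence $O(b_jN_j^2)$ per round. As $N_j\le2^{1-j}n$ and $b_j\le sj^4$, the total is $O(sn^2)=O(k^3\epsilon^{-2}n^2)$.

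For the second bound, let $K$ be given by Theorem~\ref{thm:LR} with $\beta=\gamma/3$. In a round with $N\ge(2b)^K$, cut $B$ into blocks of $(2b)^K$ columns, padding with zeros. This computes $BWB^\top$ in time $O_\gamma(b^{1+\beta}N)$. Such a round costs $O_\gamma(b_j^\beta N_j^2)$, so together these rounds cost
\[
O_\gamma(s^\beta n^2)=O_\gamma\bigl((k/\epsilon)^\gamma n^2\bigr).
\]
In any other round, ordinary multiplication costs $O(b_jN_j^2)=O((2sj^4)^{2K+1})$. There are at most $\log_2n$ rounds, so these contribute
\[
O_\gamma\bigl(s^{2K+1}(\log_2 2n)^{8K+5}\bigr)=O_\gamma\bigl(s^{4K+2}+n^2\bigr).
\]
This proves the second bound.

It remains to bound the error. Fix a pattern $P$, and let $\mu$ be the change made to $\nu$ in step 3c for one group. On each vertex of the group, $\nu$ equals $1/N_j$ before the change and $\mu$ equals $\pm1/N_j$. Elsewhere $\mu$ is zero. Thus
\[
\sum_{v:\nu(v)>0}\frac{\mu(v)^2}{\nu(v)}\le\frac{2b_j}{N_j}\le\frac1k,
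\qquad\text{and, by Lemma~\ref{lem:signs},}\qquad
\Bigl\|\sum_v\mu(v)z_v\Bigr\|\le\frac{\sqrt{8b_j}}{N_j}.
\]
By Lemma~\ref{lem:change}, the at most $N_j/b_j$ groups of round $j$ together change $t(P,\nu)$ by at most $2k^{3/2}\sqrt{8/b_j}$. The deletion in step 1 changes the uniform distribution on $S$ by at most $1/N_j$ in total variation. It therefore changes the density of $P$ by at most $k/N_j\le1/(2M_j)$.

In every round $M_j\ge s$, and $M_j\ge2M_{j+1}$. By \eqref{eq:schedule}, the total change is at most
\[
\frac1s+2\sqrt8\,k^{3/2}\cdot\frac{5.1}{\sqrt s}\le\frac{30k^{3/2}}{\sqrt s}\le\epsilon.
\]
The algorithm makes no reference to $P$, so this holds for all patterns at once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $k\ge2$. If $n<2k^2/\epsilon$, then Theorem~\ref{thm:hyper} gives the estimate in time $O(k^{11}\epsilon^{-6})$. Suppose that $n\ge2k^2/\epsilon$. Let $P$ assign $1$ to the edges of $H$ and, in the induced case, $0$ to its non-edges. A random map $[k]\to V$ fails to be injective with probability at most $\binom k2/n\le\epsilon/4$. So the required count, divided by $n^k$, is within $\epsilon/4$ of $t(P,G)$.

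Apply Theorem~\ref{thm:sample} with error $\epsilon/4$ to obtain $S$. The density $t(P,G[S])$ is the mean of a $2$-local product on $S^k$ with at most $k^2$ factors. Theorem~\ref{thm:product} estimates it to within $\epsilon/2$ in time $O(k^7\epsilon^{-4}|S|^2)=O(k^{15}\epsilon^{-8})$. The three errors add up to at most $\epsilon$, and the two running times of Theorem~\ref{thm:sample} give the two stated bounds.
\end{proof}

\section{Algorithmic weak regularity for hypergraphs}\label{sec:reg}

To prove Theorem~\ref{thm:reg}, we need a procedure that either certifies that an array has small cut norm or finds a witness that it is not very small. For $x^0,x^1\in[n]^r$, put
\[
O_B(x^1,x^0)=\prod_{\alpha\in\{0,1\}^r}B(x_1^{\alpha_1},\dots,x_r^{\alpha_r}).
\]
We use the standard inequality
\begin{equation}\label{eq:box}
\|B\|_\square^{2^r}\le\E_{x^0,x^1}O_B(x^1,x^0),
\end{equation}
which follows from $r$ applications of the Cauchy--Schwarz inequality \cite{BNS,Gow}.

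\begin{lemma}\label{lem:witness}
Given $B\colon[n]^r\to[-1,1]$ and $0<\delta\le1/2$, one can deterministically, in time $\delta^{-O_r(1)}n^r$, either report correctly that $\|B\|_\square\le\delta$, or find a cylinder intersection $C$ with
\[
|\E B\one_C|\ge2^{-r-1}\delta^{2^r}.
\]
\end{lemma}

\begin{proof}
The function $O_B$ is an $r$-local product in $2r$ variables, of which we list those of $x^1$ first. Apply Theorem~\ref{thm:product} to it with error $\eta=\delta^{2^r}$. For each $x^1\in X_r$, compute $\Phi(x^1)=\E_{x^0}O_B(x^1,x^0)$ exactly, in time $O_r(n^r)$. If all these values are at most $\eta/2$, then $\E O_B\le\eta$ by \eqref{eq:prefix}, and $\|B\|_\square\le\delta$ by \eqref{eq:box}.

Otherwise, fix $x^1$ with $\Phi(x^1)>\eta/2$, and write $x$ for $x^0$. A factor of $O_B$ with $\alpha_i=1$ does not depend on $x_i$. Grouping the factors with $\alpha\ne0$ by the first such $i$, we obtain functions $u_i\colon[n]^{r-1}\to[-1,1]$ with
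\[
\E_xB(x)\prod_{i=1}^ru_i(x_{-i})>\eta/2.
\]
For $i=1,\dots,r$ in turn, replace $u_i(x_{-i})$ by the sign of $\E_{x_i}B(x)\prod_{l\ne i}u_l(x_{-l})$, counting zero as positive. This does not decrease the left side, and it takes time $O_r(n^r)$. Now each $u_i$ is the difference of two indicator functions. Expanding the product writes the left side as a signed sum of $2^r$ terms $\E B\one_C$, where each $C$ is a cylinder intersection. Compute all of them and return the one of largest absolute value.
\end{proof}

We now subtract witnesses one at a time. As Fox, Lov\'asz, and Zhao point out \cite{FLZ19}, the entries of the remainder may then grow, while the witness procedure needs bounded entries. Their remedy for $r=2$ is to control the norms of the rows and columns. We instead look for witnesses in a truncation of the remainder, and measure progress by a potential that is quadratic near zero and linear far from it (the Huber loss). Truncation is used in a related way in \cite{TTV}.

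\begin{proof}[Proof of Theorem~\ref{thm:reg}]
We may assume that $L=1/\epsilon$ is a power of two and is at least $2$. Let $\clip(u)=\max(-L,\min(L,u))$ and $\psi(u)=\int_0^u\clip(v)\,dv$. Then $\psi\ge0$, and since $\clip$ is $1$-Lipschitz,
\begin{equation}\label{eq:smooth}
\psi(u-h)\le\psi(u)-h\clip(u)+h^2/2.
\end{equation}
For $|u|>L$ we have $\psi(u)=L^2/2+L(|u|-L)$. Hence, for all $u$,
\begin{equation}\label{eq:excess}
|u-\clip(u)|\le\epsilon\,\psi(u).
\end{equation}

Put $\delta=\epsilon^2/2$ and $\theta=2^{-r-1}\delta^{2^r}L$. Start with $R=A$, and repeat the following steps.
\begin{enumerate}[1.]
\item Apply Lemma~\ref{lem:witness} to $\clip(R)/L$. If it reports that the cut norm is at most $\delta$, stop.
\item Otherwise we have a cylinder intersection $C$ and a sign $\sigma$ with $\sigma\,\E\clip(R)\one_C\ge\theta$. Record $C$ with coefficient $\sigma\theta$, and replace $R$ by $R-\sigma\theta\one_C$.
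\end{enumerate}

Initially $\E\psi(R)=\E A^2/2\le1/2$. By \eqref{eq:smooth}, each execution of step 2 lowers $\E\psi(R)$ by at least $\theta^2/2$. So there are at most $\theta^{-2}=\epsilon^{-O_r(1)}$ executions, and the total time is $\epsilon^{-O_r(1)}n^r$. The number $\theta$ is a power of two, so all entries remain binary fractions occupying $O_r(1)$ words.

When the algorithm stops, $\|\clip(R)\|_\square\le L\delta=\epsilon/2$. By \eqref{eq:excess}, we also have
\[
\|R-\clip(R)\|_\square\le\E|R-\clip(R)|\le\epsilon\,\E\psi(R)\le\epsilon/2.
\]
Thus $\|R\|_\square\le\epsilon$, and $R$ is $A$ minus the recorded terms.
\end{proof}

\end{document}
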